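# The tight Bethe bound for the permanent from AM–GM and inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anari and Rezaei proved that the permanent of a nonnegative $n\times n$ matrix is at most $2^{n/2}$ times its Bethe permanent. This gives a deterministic polynomial-time $2^{n/2}$-approximation. The hard step is an inequality about a single probability vector. It was first proved with a computer search, and later by calculus and a case analysis. We derive it from Jensen's inequality, one application of AM–GM, and the first four terms of inclusion–exclusion.

## 1. The theorem and what is new

Let $A$ be a nonnegative $n\times n$ matrix. For a doubly stochastic matrix $P$, put

$$
\beta(A,P)=\sum_{i,j}\Big(P_{ij}\log\frac{A_{ij}}{P_{ij}}+(1-P_{ij})\log(1-P_{ij})\Big).
$$

Here $\log 0=-\infty$, and a logarithm with coefficient zero contributes zero. The *Bethe permanent* is $\operatorname{bethe}(A)=\max_P e^{\beta(A,P)}$, with the maximum over doubly stochastic $P$.

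We give a new proof of the main results of [AR].

**Theorem 1 (Anari–Rezaei).** *Every nonnegative $n\times n$ matrix satisfies*

$$\operatorname{per}(A)\le 2^{n/2}\operatorname{bethe}(A).$$

**Theorem 2 (Anari–Rezaei).** *There is a deterministic polynomial-time algorithm that, given a nonnegative rational $n\times n$ matrix $A$, outputs a number $L$ with $L\le\operatorname{per}(A)\le 2^{n/2}L$.*

Theorem 1 holds with equality for block-diagonal matrices made of $2\times2$ all-ones blocks.

### Previous work

Gurvits [Gu], using an inequality of Schrijver [Sc], proved $\operatorname{bethe}(A)\le\operatorname{per}(A)$ and conjectured the factor $2^{n/2}$. Gurvits and Samorodnitsky [GS] proved the upper bound with factor $2^n$.

Anari and Rezaei use a short entropy argument, in the spirit of Radhakrishnan [Ra], to reduce Theorem 1 to a *row inequality*, which is (3) below. Nearly all the difficulty lies in that inequality. I know of two proofs of it.

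1. **The original proof** [AR, arXiv version, §5]. An analytic lemma on merging coordinates reduces the problem to dimension three. A computer then checks $881^2$ inequalities in exact arithmetic.

2. **Anari's 2026 proof** [An, §5]. This is the simplest previous proof known to me. It uses no computer and appears inside the proof of a stability lemma. A moment computation and a tangent bound for the logarithm reduce the problem to
$$\sum_kF(p_k)\le\log2+\tfrac13,\qquad F(x)=-(1-x)\log(1-x)+\tfrac{x^2}2+\tfrac{x^3}3.$$
An integral formula involving $F''$ shows that $F(x)/x$ increases on $[0,\frac12]$, which settles the case $\max_k p_k\le\frac12$. In the other case, all coordinates but the largest are merged. The resulting one-variable problem is solved by another differentiation and the inequality $\operatorname{artanh}u\ge u$.

The girth-dependent refinement of Theorem 1 by Dong and Jain [DJ] quotes the row inequality from [AR]. The factor in Theorem 2 has since been improved by more elaborate algorithms [An, NP, X1, X2]. No better factor is claimed here.

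### What is new

The contribution is the Lemma in §2 and the observation that it implies the row inequality. Both earlier proofs maximize a transcendental function containing the terms $(1-p_k)\log(1-p_k)$. We instead write

$$
\sum_k(1-p_k)\log(1-p_k)=\log\prod_k(1-p_k)-\sum_kp_k\log(1-p_k),
$$

and combine the last sum with the entropy term *before* applying Jensen's inequality. All logarithms then disappear, leaving an algebraic inequality with a proof of a few lines. There is no differentiation, merging of coordinates, case analysis on the largest coordinate, or numerical estimate. The only analytic fact used is the concavity of the logarithm.

The entropy reduction and the reversal of the order are due to [AR]. They are proved again in §3, so the proof of Theorem 1 is self-contained. The identity that opens the proof of the Lemma, and the choice of $\frac12$ as the point at which to linearize, also appear in [An].

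## 2. An algebraic inequality

**Lemma.** *Let $p_1,\dots,p_n\ge0$ have sum $1$, and put $a_k=\sum_{j<k}p_j$ and $b_k=\sum_{j>k}p_j$. Then*

$$
\sum_k p_k(1-p_k)\sqrt{(1-a_k)(1-b_k)}\;\le\;\sqrt2\,\prod_k(1-p_k). \tag{1}
$$

*Proof.* Since $a_k+p_k+b_k=1$, we have $(1-a_k)(1-b_k)=p_k+a_kb_k$. By AM–GM, $\sqrt{2t}\le\frac12+t$. So $\sqrt2$ times the left side of (1) is at most

$$
\sum_kp_k(1-p_k)\big(\tfrac12+p_k+a_kb_k\big)
\;\le\;\tfrac12\sum_kp_k(1-p_k)+\sum_kp_k^2(1-p_k)+\sum_ka_kp_kb_k .
$$

Let $e_r$ be the $r$-th elementary symmetric polynomial in $p_1,\dots,p_n$, so that $e_1=1$. The three terms on the right are, in order,

$$
\tfrac12\sum_{j\ne k}p_jp_k=e_2,\qquad
\sum_{j\ne k}p_jp_k^2=e_1e_2-3e_3,\qquad
\sum_{j<k<l}p_jp_kp_l=e_3 .
$$

Their total is

$$
2(e_2-e_3)=2(1-e_1+e_2-e_3)\le2\prod_k(1-p_k),
$$

where the last step is truncated inclusion–exclusion (Bonferroni's inequality). ∎

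For completeness, here is the standard proof of that last step. Take independent events with probabilities $p_1,\dots,p_n$, and let $N$ be the number that occur. Then $\mathbb E\binom Nr=e_r$ and $\Pr[N=0]=\prod_k(1-p_k)$. Now take expectations in

$$1-N+\binom N2-\binom N3=\frac{(1-N)(2-N)(3-N)}6\le\mathbf 1_{N=0}.$$

## 3. Proof of Theorem 1

We may assume $\operatorname{per}(A)>0$. Let $\sigma$ be a random permutation with law

$$\mu(\sigma)=\frac{\prod_iA_{i,\sigma(i)}}{\operatorname{per}(A)},$$

and put $P_{ij}=\Pr[\sigma(i)=j]$. The matrix $P$ is doubly stochastic and vanishes wherever $A$ does.

Let $\prec$ be a uniformly random order of the rows, independent of $\sigma$. For each row $i$ define

$$
X_i=P_{i,\sigma(i)},\qquad Y_i=\sum_{h\prec i}P_{i,\sigma(h)},\qquad Z_i=\sum_{h\succ i}P_{i,\sigma(h)} .
$$

Then $X_i>0$ and $X_i+Y_i+Z_i=1$.

**Step 1: the entropy bound of [AR].** Fix $\prec$. Go through the rows in this order, letting row $i$ pick an unused column $j$ with probability proportional to $P_{ij}$. Abort if all unused columns have weight zero. This procedure outputs each $\sigma$ in the support of $\mu$ with probability

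$$\nu(\sigma)=\prod_i\frac{X_i}{1-Y_i}.$$

These probabilities sum to at most $1$, so Jensen's inequality gives

$$\mathbb E_\sigma\log\frac{\nu(\sigma)}{\mu(\sigma)}\le\log\mathbb E_\sigma\frac{\nu(\sigma)}{\mu(\sigma)}\le0.$$

Expanding the left side and averaging over $\prec$, we obtain

$$
\log\operatorname{per}(A)\le\sum_{i,j}P_{ij}\log\frac{A_{ij}}{P_{ij}}+\sum_i\mathbb E\log(1-Y_i). \tag{2}
$$

**Step 2: the row inequality.** Fix a row $i$. Write $p_j=P_{ij}$, and write $X,Y,Z$ for $X_i,Y_i,Z_i$. We claim that

$$
\mathbb E\log(1-Y)\le\log\sqrt2+\sum_j(1-p_j)\log(1-p_j). \tag{3}
$$

If some $p_j$ equals $1$, this reads $0\le\log\sqrt2$. So assume that every $p_j<1$, which makes all logarithms below finite.

The bijection $\sigma$ carries $\prec$ to an order of the columns. This column order is uniform for each fixed $\sigma$, and is therefore independent of $\sigma$. Condition on the column order and number the columns accordingly. Then $\sigma(i)=k$ with probability $p_k$, and in that event $(X,Y,Z)=(p_k,a_k,b_k)$. Hence the conditional expectation of

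$$W=(1-X)\sqrt{(1-Y)(1-Z)}$$

is the left side of (1). The right side of (1) does not depend on the order, so $\mathbb E\,W\le\sqrt2\prod_j(1-p_j)$.

Reversing $\prec$ exchanges $Y$ and $Z$, so they have the same law. By Jensen's inequality,

$$
\mathbb E\log(1-X)+\mathbb E\log(1-Y)=\mathbb E\log W\le\log\mathbb E\,W\le\log\sqrt2+\sum_j\log(1-p_j).
$$

Subtracting $\mathbb E\log(1-X)=\sum_jp_j\log(1-p_j)$ gives (3).

Finally, substitute (3) into (2) for every row:

$$
\log\operatorname{per}(A)\le\beta(A,P)+n\log\sqrt2\le\log\operatorname{bethe}(A)+n\log\sqrt2 .\qquad∎
$$

The first inequality in the last line is the stronger form of the theorem proved in [AR], with $\beta$ evaluated at the true marginals.

## 4. Proof of Theorem 2

We use the same two earlier results as [AR]. Neither was used in proving Theorem 1.

* **Lower bound** ([Gu], based on [Sc]). Every nonnegative square matrix $B$ satisfies $\operatorname{bethe}(B)\le\operatorname{per}(B)$.
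* **Computability** ([Vo, GS]). The function $\beta(B,\cdot)$ is concave on the doubly stochastic matrices. For any fixed $\varepsilon>0$ and nonnegative rational $B$, convex programming computes in deterministic polynomial time a number $\ell(B)$ with $\ell(B)\le\operatorname{bethe}(B)\le(1+\varepsilon)\ell(B)$.

With Theorem 1, these give the factor $(1+\varepsilon)2^{n/2}$ at once. Expanding along one row removes the factor $1+\varepsilon$.

The case $n=1$ is trivial. For $n\ge2$, take $\varepsilon=2/5$, so that $1+\varepsilon<\sqrt2$. Let $B_j$ be $A$ with row $1$ and column $j$ deleted. Then

$$\ell(B_j)\le\operatorname{per}(B_j)\le2^{(n-1)/2}(1+\varepsilon)\,\ell(B_j)\le2^{n/2}\ell(B_j).$$

Since $\operatorname{per}(A)=\sum_jA_{1j}\operatorname{per}(B_j)$, the number $L=\sum_jA_{1j}\,\ell(B_j)$ satisfies $L\le\operatorname{per}(A)\le2^{n/2}L$. ∎

## 5. Remark: the Chertkov–Yedidia bound

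The secondary result of [AR], conjectured in [CY], also follows from (2) by truncated inclusion–exclusion. It states that the marginal matrix $P$ satisfies

$$
\log\operatorname{per}(A)\le\sum_{i,j}\Big(P_{ij}\log\frac{A_{ij}}{P_{ij}}+\tfrac12(1-P_{ij})\log(1-P_{ij})\Big).
$$

In the notation of Step 2, let $J$ be the set of columns that precede $\sigma(i)$. Then

$$1-Y=1-\sum_{j\in J}p_j\le\prod_{j\in J}(1-p_j).$$

The column order is uniform and independent of $\sigma$, so $\Pr[j\in J]=\frac12(1-p_j)$. Hence $\mathbb E\log(1-Y)\le\frac12\sum_j(1-p_j)\log(1-p_j)$. Substituting this into (2) proves the bound.
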